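\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Fact}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Counting algebraic relations on analytic sets of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\C^n$ be a compact piece of an $m$-dimensional leaf of an algebraic foliation over $\overline\Q$. Suppose that near $X$ the leaves contain no curve whose Zariski closure over $\Q$ has dimension less than $(m+1)(k+1)$. We prove that only $\operatorname{poly}(T)$ points of $X$ lie on $k$-dimensional varieties over $\Q$ of degree and log-height at most $T$. The same holds for every holomorphic image of a polydisc that satisfies a \L ojasiewicz inequality with polynomial constants. Binyamini, Hirata-Kohno, Kawashima and Salant treated $m=1$ and $k<\sqrt n-1$, and obtained a covering by small balls in place of a count.

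We also prove an approximate interpolation theorem for these points on any bounded set definable in a sharply o-minimal structure with sharp derivatives.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Synopsis}

Wilkie's conjecture \cite{PW}, now a theorem of Binyamini, Novikov and Zak \cite{BNZ}, bounds the number of algebraic points on the transcendental part of a tame set by a polynomial in their degree and log-height. Binyamini, Hirata-Kohno, Kawashima and Salant \cite{BHKS} conjectured the same for points lying on $k$-dimensional varieties over $\Q$. Their main theorem concerns trajectories of vector fields in $\C^n$ and requires $k<\sqrt n-1$. It places the points in polynomially many small balls, without bounding the number of points in a ball.

We bound the number of points itself, on analytic sets of any dimension $m$, for $k$ as large as about $n/(m+1)$. The proof uses no criterion for algebraic independence, and it needs no sharp zero estimate.

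\subsection{Earlier counting results}

For a pure-dimensional variety $V\subseteq\C^n$ over $\Q$ put $\operatorname t(V):=\deg V+\operatorname h(V)$, where $\operatorname h(V)$ is the log-height of its Chow form. For $X\subseteq\C^n$ let
\[
X(k,T):=\{x\in X: x\in V\text{ for some }V\text{ over }\Q\text{ with }\dim V=k,\ \operatorname t(V)\le T\}.
\]
Let $X$ be definable in a sharply o-minimal structure with sharp derivatives, and let $k<\operatorname{codim}X$. Then \cite[Conjecture 1]{BHKS} predicts that $\#X(k,T)$ grows polynomially, once the curves in $X$ that lie in $(k+1)$-dimensional varieties are removed.

The case $k=0$ is proved in \cite{BNZ}; see \cite{Bin} for leaves of foliations. For $k>0$ we know of two general results, both in \cite{BHKS}. Theorem 2 there gives a bound polynomial in $\operatorname h(V)$ when $\deg V$ is fixed. Theorem 4, the main theorem, concerns a compact piece $\Gamma$ of a trajectory with the \emph{arithmetic $D$-property}. For $k<\sqrt n-1$ and $\rho\ge1$ it covers $\Gamma(k,T)$ by $T^{O(\rho)}$ balls of radius $e^{-T^\rho}$.

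\subsection{Preliminaries}\label{s:prelim}

We use maximum norms and write $D_r\subseteq\C^m$ for the closed polydisc of radius $r$ about $0$. Let $\gamma:D_1\to\C^n$ be continuous, and holomorphic in the interior. Throughout, $m\ge1$, $k\ge0$ and
\[
d:=(m+1)(k+1)-1<n.
\]
Let $\cP_H$ be the set of $P\in\mathbb Z[x_1,\dots,x_n]$ of degree at most $H$ with coefficients of modulus at most $e^H$.

\begin{Def}
For $j<n$, a \emph{$(j,H)$-system} is a tuple $\bP=(P_S)$, indexed by the subsets $S\subseteq\{1,\dots,n\}$ of size $j+1$, where $P_S\in\cP_H$ is non-zero and involves only the $x_i$ with $i\in S$. A \emph{$(j,H)$-point} is a common zero of such a system.
\end{Def}

The zero set of a $(j,H)$-system has dimension at most $j$. Lemma~\ref{l:chow} gives a converse.

\begin{Def}\label{d:loj}
The map $\gamma$ has the \emph{\L ojasiewicz property in dimension $j$}, with exponent $\nu\in\mathbb N$, if for every $H\ge2$ and every $(j,H)$-system $\bP$ there is a set $Z\subseteq D_{1/e}$ with $1\le\#Z\le H^\nu$ and
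\[
|\bP(\gamma(z))|\ge\dist(z,Z)^{H^\nu}\qquad\text{for all }z\in D_{1/e}.
\]
\end{Def}

The property passes to smaller $j$, since the entries of a $(j-1,H)$-system can be used to fill a $(j,H)$-system.

\subsection{Main results}

\begin{Thm}\label{t:main}
Suppose that $\gamma$ has the \L ojasiewicz property in dimension $d$ with exponent $\nu$, and let $X=\gamma(D_{1/e})$. There is $C=C(n,\nu)$ such that
\[
\#X(k,T)\le T^C\qquad\text{for all sufficiently large }T.
\]
\end{Thm}

For leaves of foliations the hypothesis follows from a purely geometric condition. Let $\mathbb M\subseteq\C^n$ be a smooth affine variety, and let $\xi_1,\dots,\xi_m$ be polynomial vector fields that are tangent to $\mathbb M$ and commute on it, all defined over $\overline\Q$. For $p\in\mathbb M$ let $\gamma_p$ be the germ with $\gamma_p(0)=p$ and $\partial\gamma_p/\partial z_i=\xi_i(\gamma_p)$.

\begin{Thm}\label{t:leaf}
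Let $\gamma:D_1\to\mathbb M$ satisfy $\partial\gamma/\partial z_i=\xi_i(\gamma)$, and let $X=\gamma(D_{1/e})$. Suppose that for all $p\in\mathbb M$ near $X$, no germ of an analytic curve at $0$ is mapped by $\gamma_p$ into a variety over $\Q$ of dimension at most $d$. Then $\gamma$ has the \L ojasiewicz property in dimension $d$. Consequently $\#X(k,T)\le\operatorname{poly}_X(T)$.
\end{Thm}

The case $m=1$ of Theorem~\ref{t:main} contains the main theorem of \cite{BHKS}, because $k<\sqrt n-1$ implies $n\ge2k+2$.

\begin{Cor}\label{c:curve}
Let $\Gamma\subseteq\C^n$ be a compact piece of a trajectory with the arithmetic $D$-property, as in \cite{BHKS}. If $n\ge 2k+2$, then $\#\Gamma(k,T)\le\operatorname{poly}_\Gamma(T)$.
\end{Cor}

The next result needs neither analyticity nor lower bounds. Its point is that $\kappa$ does not depend on the precision $\rho$.

\begin{Thm}\label{t:def}
There is $\kappa=\kappa(n)$ with the following property. Let $X\subseteq[0,1]^n$ be of dimension $m$ and definable in a sharply o-minimal structure with sharp derivatives, and let $\rho\ge1$. For large $T$, the set $X(k,T)$ is covered by $\operatorname{poly}_{X,\rho}(T)$ sets $\{|\bP|\le e^{-T^\rho}\}$, where each $\bP$ is a $(d,T^\kappa)$-system.
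\end{Thm}

For $k=0$ and large $\rho$, Liouville's inequality turns these approximate relations into exact ones. This is the usual interpolation step in the counting of algebraic points.

\begin{Rem}
We do not prove the full conjecture. It asks only that curves in $(k+1)$-dimensional varieties be excluded, while we exclude curves in $d$-dimensional varieties, in a quantitative way. For trajectories the range $(n-1)/2\le k\le n-2$ is not reached. In \S\ref{s:charp} we show that the first missing case fails over function fields.
\end{Rem}

\subsection{Sketch of the proof of Theorem~\ref{t:main}}

We ignore small powers of $N$, which is a large power of $T$. At a $(k,T)$-point, the polynomials in $\cP_N$ take only $N^{k+1}$ orders of magnitude. After discarding points, one list of magnitudes serves almost all remaining points. A sequence of differences from this list that grows by a factor $K$ at each step has length at most $s$, where $K^s\approx N^{k+1}$.

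On the other hand, suppose that $\log|P|$ drops by $t$ on each of $K^m$ suitably chosen subsets. We show that it then drops by $Kt$ between two larger sets. Iterating, we find $K^{ms}\approx N^{m(k+1)}$ points at which no non-zero $P\in\cP_N$ in $d+1$ given variables can vanish, unless some such polynomial is extremely small at many of our points. But the pigeonhole principle lets us prescribe $N^{d+1-k}=N^{m(k+1)+1}$ zeroes. This proves Theorem~\ref{t:def}.

With the \L ojasiewicz property, it follows that every large cluster of points contains a much tighter large cluster. After $2k+4$ repetitions we obtain too many orders of magnitude at one point.

The pigeonhole construction is the one used in \cite{BHKS}. The amplification step is a discrete analogue of Schwarz lemmas in several variables, such as that of \cite{BL}. We prove it with metric entropy in the sense of \cite{KT}.

\section{Examples}

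\subsection{Analytic subgroups of abelian varieties}

Let $A$ be a simple abelian variety over $\overline\Q$ and $\mathbb M\subseteq\C^n$ an affine open subset of $A$. Let $\xi_1,\dots,\xi_m$ be independent invariant vector fields over $\overline\Q$. By Ax's theorem \cite{Ax}, the graph of $\exp_A$ over a germ of a curve has Zariski closure of dimension at least $\dim A+1$. Hence a curve in a leaf has Zariski closure of dimension at least $\dim A+1-m$. Theorem~\ref{t:leaf} gives $\#X(k,T)\le\operatorname{poly}_X(T)$ for every compact piece $X\subseteq\mathbb M$ of a leaf, provided that
\[
\dim A\ge(m+1)(k+1)+m-1.
\]

\subsection{A curve in positive characteristic}\label{s:charp}

Replace $\mathbb Z$ by $\mathbb F_p[1/t]$, and $\C$ by the completed algebraic closure of $\mathbb F_p((t))$. Let $F(y)=y^p$ and form the compositional products
\[
\lambda=\prod_{i\ge0}(1+F^{3^i}),\qquad\lambda_j=\prod_{i<j}(1+F^{3^i}).
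\]
The polynomial $\lambda_j(y)$ has degree $e_j=p^{(3^j-1)/2}$ and agrees with $\lambda(y)$ modulo $y^{pe_j^2}$. If $0\ne P\in\overline{\mathbb F}_p[y,w]$ has degree $H<e_j$, then $P(y,\lambda_j(y))$ is non-zero of degree at most $He_j$. Taking $j$ minimal shows that $P(y,\lambda(y))$ vanishes at $0$ to order at most $pH^4$.

Now let $\gamma(y)=(\lambda(t),y,\lambda(y))$ for $|y|\le|t|$. Regard $P\circ\gamma$ as a polynomial in $y,\lambda(y)$ with coefficients in $\mathbb F_p[1/t,\lambda(t)]$. The estimate above bounds its non-zero coefficients from below. After normalization and reduction, it also bounds the Weierstrass degree. So $\gamma$ has the analogue of the \L ojasiewicz property in dimension $2$.

Put $s=3^j$ and write $\lambda=\lambda_j\mu$ with $\mu\in\mathbb F_p[[F^s]]$. Each $a\in\mathbb F_{p^s}[F]$ commutes with $\mu$, so
\[
\gamma(a(t))=\bigl(\lambda_j(u),\,a(t),\,\lambda_j(a(u))\bigr),\qquad u=\mu(t).
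\]
Let $a$ have degree less than $s$ in $F$. Letting $u$ vary and taking conjugates gives a curve over $\mathbb F_p(t)$ through this point, of degree and log-height at most $T=p^{O(s)}$. There are $p^{s^2}$ such points, which is more than any fixed power of $T$. Thus polynomial counting fails here for $n=3$ and $m=k=1$.

\section{Values of Polynomials at Low Transcendence Points}

From now on $T$ is an integer, large in terms of all fixed data. The letter $C$ denotes constants independent of $T$ that may change from line to line. For $H\ge T$, a product of $j\ge1$ elements of $\cP_H$ lies in $\cP_{2jH}$, and
\begin{equation}\label{e:lip}
\text{every }P\in\cP_H\text{ is }e^{H^2/2}\text{-Lipschitz on }\{|x|\le T+1\}.
\end{equation}

\begin{Lem}\label{l:chow}
Every point of a $k$-dimensional variety $V$ over $\Q$ is a $(k,C\operatorname t(V))$-point, with $C=C(n)$.
\end{Lem}

\begin{proof}
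Let $S=\{s_0,\dots,s_k\}$. Evaluate the Chow form of $V$ on the hyperplanes $x_{s_i}+\sum_j\varepsilon_{ij}x_j=y_i$. The result is a non-zero integer polynomial $G(\varepsilon,y)$ of degree and log-height at most $C\operatorname t(V)$. For $\omega\in V$ we have $G(\varepsilon,\omega_S+\varepsilon\omega)=0$ identically in $\varepsilon$. So the part of $G$ of lowest degree in $\varepsilon$ vanishes at $y=\omega_S$. Any of its non-zero coefficients can serve as $P_S$.
\end{proof}

It therefore suffices to prove Theorems~\ref{t:main} and~\ref{t:def} for $(k,T)$-points. Part (a) below is a crude form of an estimate of Nesterenko \cite{Nes}.

\begin{Lem}\label{l:val}
There is $\kappa_0=\kappa_0(n)\in\mathbb N$ such that the following holds with $L:=T^{\kappa_0}$, for every $(k,T)$-point $\omega$ and every integer $H\ge T$.
\begin{itemize}
\item[(a)] The elements of $\cP_H$ take at most $\exp(LH^{k+1})$ values at $\omega$.
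\item[(b)] A $1$-separated set of real numbers $\log|P(\omega)|$, $P\in\cP_H$, has at most $LH^{k+1}$ elements.
\item[(c)] Let $w_i=\log|A_i(\omega)/B_i(\omega)|\in\R$ with $A_i,B_i\in\cP_H$, for $1\le i\le s$. If $w_1\ge1$ and $w_{i+1}\ge Kw_i$ for an integer $K\ge2$, then $K^s\le L(2sKH)^{k+1}$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $(Q_S)$ be a $(k,T)$-system vanishing at $\omega$. Give $x_i$ the weight $(T+1)^{i-1}$. Each $Q_S$ then has a unique monomial of largest weight. Let $a$ be the product of the coefficients of these monomials.

Call a monomial \emph{reduced} if at most $k$ of its exponents are $\ge T$. Any other monomial is divisible by the leading monomial of some $Q_S$. After multiplication by $a$, it agrees at $\omega$ with an integer combination of monomials of smaller weight, whose coefficients have total modulus at most $e^{CT}$.

Put $W=H(T+1)^n$ and repeat this $W$ times. For $P\in\cP_H$, it expresses $a^WP(\omega)$ as an integer combination of the values of reduced monomials of weight at most $W$, with coefficients bounded by $e^{CTW}$. There are at most $2^nT^n(W+1)^k$ such monomials. So there are at most $\exp(T^CH^{k+1})$ values.

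(b) Take $s\le e^H$ polynomials with $1$-separated $\log|P(\omega)|$. Their $2^s$ subset sums lie in $\cP_{2H}$ and have distinct values at $\omega$, because $\sum_{j\ge1}e^{-j}<1$. Hence $s\le T^CH^{k+1}$. This is less than $e^H-1$, so the restriction on $s$ was harmless. Choose $\kappa_0$ to suit both (a) and (b).

(c) The sums $\sum a_iw_i$ with $0\le a_i<K$ are $1$-separated, since $w_j-(K-1)\sum_{i<j}w_i\ge w_1$. Apply (b) to the products $\prod A_i^{a_i}B_i^{K-a_i}$.
\end{proof}

\section{Propagation of Smallness on Finite Sets}\label{s:prop}

\subsection{Definitions}

Fix $m,c\in\mathbb N$. In this section $L,K,\beta$ are any integers with $6^{m+2}\le L\le\beta\le L^c$ and $1\le K\le\beta$, and $C$ depends only on $m,c$. Let $\cW$ be a complex vector space of functions on a finite non-empty set $Y$, containing the constants. Write $\cW^j$ for the span of the $j$-fold products, and assume that
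\begin{equation}\label{e:dim}
\dim\cW^j\le\beta j^m\qquad(j\ge1).
\end{equation}
Put $\|f\|_Z=\max_Z|f|$, with $\|f\|_\emptyset=0$.

Choose $p=\dim\cW$ points of $Y$ that maximize the modulus of the evaluation determinant (\emph{Fekete points}). By Cramer's rule the associated Lagrange basis $\ell=(\ell_1,\dots,\ell_p)$ satisfies $\|\ell_i\|_Y\le1$. So every $f\in\cW$ has modulus at least $\|f\|_Y/\beta$ at some Fekete point.

\subsection{Auxiliary results}

\begin{Lem}\label{l:trim}
There is $Y^\circ\subseteq Y$ with $\#Y^\circ\ge\#Y/2$ such that every $f\in\cW$ satisfies $|f|\ge\|f\|_{Y^\circ}/\beta$ at $\#Y/(2\beta)$ or more points of $Y$.
\end{Lem}

\begin{proof}
Put $Y_1=Y$, and obtain $Y_{i+1}$ from $Y_i$ by removing a set of Fekete points for $\cW|_{Y_i}$. Let $Y^\circ=Y_j$, where $j$ is the last index with $\#Y_j\ge\#Y/2$. Then $j\beta>\#Y/2$. Each of the first $j$ Fekete sets contains a point of the required kind.
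\end{proof}

\begin{Lem}\label{l:cover}
For $0<\delta<1$, the set $Y$ can be partitioned into at most $(\beta/\delta)^C$ parts so that $|f(x)-f(x')|\le\delta\|f\|_Y$ whenever $f\in\cW$ and $x,x'$ lie in the same part.
\end{Lem}

\begin{proof}
We have $|f(x)-f(x')|\le\sqrt\beta\,\|f\|_Y\|\ell(x)-\ell(x')\|_2$. So it suffices to bound the number $A$ of points $x_a$ whose images under $\ell$ are $\delta/(2\sqrt\beta)$-separated. Put $j=\lceil16\beta^2\delta^{-2}\log(2A)\rceil$ and
\[
h_a=\Bigl(1-\frac{\|\ell-\ell(x_a)\|_2^2}{4\beta}\Bigr)^j.
\]
Then $h_a(x_a)=1$, and $0\le h_a(x_b)\le1/(2A)$ for $b\ne a$. Hence the $h_a$ are linearly independent. They lie in the span of $\cW^j\cdot\overline{\cW^j}$, so $A\le\beta^2j^{2m}$. This gives $A\le(\beta/\delta)^C$.
\end{proof}

\subsection{The propagation estimate}

It is essential that the number of sets below is $L^3K^m$, with no factor $\beta$, and that $t$ may be arbitrarily large.

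\begin{Prop}\label{p:prop}
Let $t\ge24m\log\beta$ and $0<\eta\le1$. There is $Y_*\subseteq Y$ with $\#Y_*\ge(\eta/\beta)^C\#Y$ and the following property.

Let $\mathcal Z$ be a family of subsets of $Y_*$ such that every $Z\subseteq Y_*$ with $\#Z\ge\beta^{-3}\#Y_*$ contains a member of $\mathcal Z$ of size at least $\eta\#Z$. Then there is a union $U$ of at most $L^3K^m$ members of $\mathcal Z$ such that, for all $f\in\cW$,
\begin{equation}\label{e:prop}
\|f\|_Y\le e^{Kt}\ \text{ and }\ \|f\|_U\le e^{-t}\quad\Longrightarrow\quad\|f\|_{Y_*}<1.
\end{equation}
\end{Prop}

\begin{proof}
\emph{Step 1: stabilizing the entropy.} Let $\mathcal G_j=\{g\in\cW^j:\|g\|_Y\le1\}$. For non-empty $Z\subseteq Y$, let $\exp S_j(Z)$ be the largest size of a subset of $\mathcal G_j$ that is $e^{-jt/2}$-separated for $\|\cdot\|_Z$. It is monotone in $Z$. Constant functions and a comparison of volumes give
\begin{equation}\label{e:S}
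jt/2\le S_j(Z)\le2\beta j^{m+1}t.
\end{equation}

Let $\mathcal J=\{(6K)^i:0\le i\le c\}$. Start with $Y_1=Y$. Replace $Y_1$ by a subset $Z$ whenever $\#Z\ge\frac12\eta\beta^{-3}\#Y_1$ and $S_j(Z)<S_j(Y_1)/L$ for some $j\in\mathcal J$. By \eqref{e:S}, the product $\prod_{j\in\mathcal J}S_j$ can decrease by a total factor of at most $L^C$. So the process stops after at most $C$ replacements. At that point
\begin{equation}\label{e:stable}
S_j(Z)\ge S_j(Y_1)/L\qquad\text{if }j\in\mathcal J,\ Z\subseteq Y_1,\ \#Z\ge\tfrac12\eta\beta^{-3}\#Y_1.
\end{equation}
There is $j\in\mathcal J$, which we now fix, with
\begin{equation}\label{e:double}
S_{6Kj}(Y_1)\le L(6K)^{m+1}S_j(Y_1).
\end{equation}
Otherwise, multiplying the $c+1$ opposite inequalities would contradict \eqref{e:S}, because $L^{c+1}>4\beta$.

\emph{Step 2: removing outliers.} We use a volume argument of the kind found in \cite{DV}. We claim that there is $Y_*\subseteq Y_1$ with $\#Y_*\ge\#Y_1/2$ such that, for $f\in\cW$,
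\begin{equation}\label{e:out}
\|f\|_{Y_*}=1,\ \|f\|_Y\le e^{Kt}\ \Longrightarrow\ \#\{x\in Y_*:|f(x)|\ge e^{-t/4}\}\ge\beta^{-3}\#Y_*.
\end{equation}
Start with $Y_*=Y_1$. If $f$ violates \eqref{e:out}, delete the points where $|f|\ge e^{-t/4}$. Consider the symmetric convex body
\[
\mathcal C=\{g\in\cW:\|g\|_Y\le e^{(K+1)t},\ \|g\|_{Y_*}\le1\},
\]
of real dimension at most $2\beta$. After the deletion it contains the old body and $\pm e^{t/4}f$.

We may assume that $f(x)=1$ at a point $x$ of the old $Y_*$. The old body lies in the slab $|\operatorname{Re}g(x)|\le1$, and by Brunn's theorem its largest section parallel to the slab is the central one. The double cone over this section with vertices $\pm e^{t/4}f$ shows that the volume grows by a factor of at least $e^{t/4}/(2\beta)\ge e^{t/8}$. Since $\mathcal G_1\subseteq\mathcal C\subseteq e^{(K+1)t}\mathcal G_1$, there are at most $16\beta(K+1)\le\beta^3/2$ deletions. Each removes fewer than $\beta^{-3}\#Y_1$ points, which proves the claim.

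\emph{Step 3: choosing the sets.} Suppose that $Z_1,\dots,Z_{l-1}\in\mathcal Z$ have been chosen and that \eqref{e:prop} fails for their union. After rescaling a counterexample, we get $f_l\in\cW$ with
\[
\|f_l\|_{Y_*}=1,\qquad\|f_l\|_Y\le e^{Kt},\qquad\|f_l\|_{Z_i}\le e^{-t}\quad(i<l).
\]
By \eqref{e:out} there is $Z_l\in\mathcal Z$ with $\#Z_l\ge\eta\beta^{-3}\#Y_*$ on which $|f_l|\ge e^{-t/4}$. Assume for contradiction that this can be done for $l=1,\dots,M$, where $M=L^3K^m$.

Let $\mathcal A_l\subseteq\mathcal G_j$ be a separated set realizing $S_j(Z_l)$. Consider all the functions
\[
h=\sum_{u=0}^{K-1}\sum_{l=1}^Me^{-ujt}f_l^{\,j}g_{u,l},\qquad g_{u,l}\in\mathcal A_l.
\]
They lie in $\cW^{2j}$ and satisfy $\|h\|_Y\le KMe^{Kjt}\le e^{2Kjt}$.

Take two different arrays $(g_{u,l})$, and let $(u,l)$ be the lexicographically first index where they differ. At some point of $Z_l$, this index contributes at least $e^{-ujt-3jt/4}$ to the difference of the two functions. Every later index contributes at most $2e^{-(u+1)jt}$ there. As $e^{t/4}\ge4KM$, the difference has modulus at least $e^{-Kjt}$.

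Thus the functions $e^{-2Kjt}h$ lie in $\mathcal G_{6Kj}$ and are $e^{-3Kjt}$-separated on $Y_1$. By \eqref{e:stable} and \eqref{e:double},
\[
\frac{KM}{L}S_j(Y_1)\le K\sum_lS_j(Z_l)\le S_{6Kj}(Y_1)\le L(6K)^{m+1}S_j(Y_1).
\]
This gives $L\le6^{m+1}$, a contradiction.
\end{proof}

\section{Approximate Relations at Low Transcendence Points}

\subsection{Choice of parameters}

Let $L$ be as in Lemma~\ref{l:val}. For an integer $q\ge12$ put
\[
K=L^q,\qquad N=K^q,\qquad s=(k+1)(q+4),\qquad M=L^3(KL^2)^m.
\]
We have $\log_LM^s=m(k+1)q^2+O_n(q)$ and $d+1-k=m(k+1)+1$. So we can fix $q=q(n)$ with
\begin{equation}\label{e:budget}
M^s\le N^{d+1-k}/L^2.
\end{equation}
Thus $N$ is a power of $T$ whose exponent depends only on $n$. A \emph{dyadic interval} means $[2^j,2^{j+1})$ with $j\ge0$ an integer.

\subsection{Statement of the proposition}

\begin{Prop}\label{p:small}
For every $\sigma\in\mathbb N$ there is $C=C(n,\sigma)$ such that the following holds for large $T$. Let $0<\epsilon\le e^{-N^2}$, and let $\phi:\C^m\to\C^n$ be a polynomial map of degree at most $T^\sigma$ with complex coefficients. Let $\Sigma$ be a finite non-empty family of $(k,T)$-points, with repetitions allowed. Suppose that each $\omega\in\Sigma$ satisfies $|\omega|\le T$ and $|\omega-\phi(z_\omega)|\le\epsilon$ for some $z_\omega\in\C^m$. Assume also that
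\begin{itemize}
\item[(i)] $\epsilon\ge e^{-T^\sigma}$, or
\item[(ii)] for all $A,B\in\cP_{N^2}$, the finite values of $\log|A/B|$ on $\Sigma$ meet at most $T^\sigma$ dyadic intervals.
\end{itemize}
Then some $(d,N)$-system $\bP$ satisfies $|\bP|\le\epsilon^{1/10}$ on at least $T^{-C}\#\Sigma$ members of $\Sigma$.
\end{Prop}

\subsection{Proof of Proposition~\ref{p:small}}

The hypotheses pass to subfamilies, so we may construct the entries of $\bP$ one at a time. Fix $d+1$ of the variables, and let $\cP$ be the set of non-zero elements of $\cP_N$ in these variables. Put $R=(k+1)(q^2+2)+2$. We shall choose $0<\tau<1$ with $\tau\ge T^{-C}$ at the end; no other constant depends on it. Assume for contradiction that
\begin{equation}\label{e:contra}
\#\{\omega\in\Sigma:|P(\omega)|\le\epsilon^{1/10}\}<\tau^R\#\Sigma\qquad\text{for all }P\in\cP.
\end{equation}

\subsubsection{A common list of magnitudes}

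Call $P_1,\dots,P_r\in\cP$ \emph{free} at $\omega$ if all $|P_i(\omega)|>\epsilon^{1/10}$ and $\bigl|\sum a_i\log|P_i(\omega)|\bigr|\ge1$ for every non-zero integer vector $a$ with $|a|<L$. In that case Lemma~\ref{l:val}(b), applied to the products $\prod P_i^{a_i}$ with $0\le a_i<L$, gives $L^r\le L(2rLN)^{k+1}$. This fails for $r=R$, so free tuples have length less than $R$.

Choose $r\ge0$ maximal such that some $P_1,\dots,P_r$ are free on a subfamily $\Omega_0$ with $\#\Omega_0\ge\tau^r\#\Sigma$. Put $u_i=\log|P_i|$ and $E=2\tau\#\Omega_0$. Define a set of functions on $\Omega_0$ by
\[
\mathcal V=\Bigl\{\frac1b\sum_ia_iu_i:\ a_i,b\in\mathbb Z,\ |a_i|<L,\ 1\le b<L\Bigr\}.
\]
Say that $\psi\in\mathcal V$ \emph{represents} $P\in\cP$ at $\omega$ if
\[
|P(\omega)|>\epsilon^{1/10}\quad\text{and}\quad\bigl|\log|P(\omega)|-\psi(\omega)\bigr|<1.
\]
Call $\omega$ \emph{good} for $P$ if such a $\psi$ exists. If $\omega\in\Omega_0$ is not good, then either $|P(\omega)|\le\epsilon^{1/10}$ or $P_1,\dots,P_r,P$ are free at $\omega$. By \eqref{e:contra} and the maximality of $r$,
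\begin{equation}\label{e:good}
\text{for each }P\in\cP,\text{ fewer than }E\text{ members of }\Omega_0\text{ are not good.}
\end{equation}

Let $\psi,\psi'\in\mathcal V$ have denominators $b,b'$. Then $bb'(\psi-\psi')=\log|A/B|$ with $A,B\in\cP_{L^3N}\subseteq\cP_{N^2}$. Under either (i) or (ii), its values on $\Omega_0$ meet at most $T^C$ dyadic intervals. Over all pairs $\psi,\psi'$, the endpoints of these intervals define at most $T^C$ hyperplanes in the space $\R^r$ of vectors $(u_i)$. Since $r<R$, these have at most $T^C$ sign patterns. The most frequent pattern gives $\Omega\subseteq\Omega_0$ with $\#\Omega\ge T^{-C}\#\Omega_0$ such that
\begin{equation}\label{e:comp}
\max_\Omega(\psi-\psi')\ge1\ \Longrightarrow\ \min_\Omega(\psi-\psi')\ge\tfrac12\max_\Omega(\psi-\psi')\qquad(\psi,\psi'\in\mathcal V).
\end{equation}

Fix $\omega_0\in\Omega$ and let $\mathcal O=\{\psi(\omega_0)-\psi'(\omega_0):\psi,\psi'\in\mathcal V\}$. With $\min\emptyset=\infty$, define
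\[
o_1=\min\{o\in\mathcal O:o\ge L^2\},\qquad o_{i+1}=\min\{o\in\mathcal O:o\ge Ko_i\}.
\]
Suppose that $o_s$ is finite. Clear denominators and apply Lemma~\ref{l:val}(c) with ratio $K/L^2$ and $H=L^3N$. This gives $(q-2)s\le2+(k+1)(q^2+q+1)$, which is false for $q\ge12$. Hence
\begin{equation}\label{e:os}
o_s=\infty.
\end{equation}

\subsubsection{Normalized functions}

For $P\in\cP$ put $F_P(\omega)=P(\phi(z_\omega))$. By \eqref{e:lip}, $|F_P-P|\le\epsilon^{1/2}$ on $\Omega$. In particular no $F_{P_i}$ vanishes there. Let $\Delta=(2R+1)LNT^\sigma$, and let $\cW$ be the space of functions on $\Omega$ of the form
\[
\omega\mapsto G(z_\omega)\prod_iF_{P_i}(\omega)^{-L},\qquad G\in\C[z_1,\dots,z_m],\quad\deg G\le\Delta.
\]
It contains the constants and satisfies \eqref{e:dim} with $\beta=(2\Delta)^m$, and $KL^2\le\beta\le L^C$. So \S\ref{s:prop} applies to every non-empty subset of $\Omega$, with $KL^2$ in place of $K$.

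Let $P\in\cP$ and $Y\subseteq\Omega$ with $\#Y\ge E$. Among the $\psi\in\mathcal V$ that represent $P$ at some point of $Y$, choose $\psi_{P,Y}=\frac1b\sum a_iu_i$ with the largest value at $\omega_0$. Put
\[
v_Y(P)=\psi_{P,Y}(\omega_0),\qquad f_{P,Y}=F_P^{\,b}\prod_iF_{P_i}^{-a_i}\in\cW.
\]
The number $v_Y(P)$ is non-decreasing in $Y$, and any difference of two such numbers lies in $\mathcal O$. At every point of $\Omega$ that is good for $P$ we have
\begin{equation}\label{e:f}
\bigl|\log|f_{P,Y}|-b(\log|P|-\psi_{P,Y})\bigr|\le1.
\end{equation}
In particular $\|f_{P,Y}\|_Y\ge e^{-L}$.

\subsubsection{Amplification}

\begin{Lem}\label{l:amp}
For $1\le i\le s$ there is $J_i=J_i(n,\sigma)$ with the following property. Every $Y\subseteq\Omega$ with $\#Y\ge2\beta ET^{J_i}$ has subsets $Y'$ and $I$ with $\#Y'\ge T^{-J_i}\#Y$ and $\#I\le M^i$ such that
\[
v_Y(P)-v_{Y'}(P)\ge o_i\qquad\text{for every }P\in\cP\text{ vanishing on }I.
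\]
\end{Lem}

\begin{proof}
We use induction on $i$. If $i>1$ and $o_{i-1}=\infty$, there is nothing new to prove. Otherwise apply Proposition~\ref{p:prop} to the set $Y^\circ$ of Lemma~\ref{l:trim}, with $KL^2$ in place of $K$ and with the values of $t$ and $\eta$ given below. We get $Y_*\subseteq Y^\circ$ with $\#Y_*\ge T^{-C}\#Y$, and we take $Y'=Y_*$. For $P\in\cP$ write
\[
\psi_*=\psi_{P,Y_*},\qquad f=f_{P,Y_*},\qquad g=f/\|f\|_{Y_*},
\]
so that $|g|\le e^L|f|$. We shall choose $\mathcal Z$ and $I$ so that the resulting union $U$ of at most $M$ sets satisfies
\begin{equation}\label{e:U}
\|g\|_U\le e^{-t}\qquad\text{whenever }P\text{ vanishes on }I.
\end{equation}

\emph{The case $i=1$.} Take $t=24m\log\beta$. Partition $Y_*$ by Lemma~\ref{l:cover} with $\delta=e^{-t}/2$, and let $\mathcal Z$ consist of the non-empty subsets of the parts. The value $\eta=\beta^{-C}$ is admissible whatever $Y_*$ is. Let $I$ contain one point from each set in the union $U$.

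At a point where $\psi_*$ represents $P$ we have $-\psi_*\le\frac1{10}\log\frac1\epsilon+1$. Since $0\in\mathcal V$, \eqref{e:comp} gives $-\psi_*\le\frac15\log\frac1\epsilon+2$ on all of $\Omega$. If $P$ vanishes on $I$, then $|F_P|\le\epsilon^{1/2}$ there. Hence $|f|\le\epsilon^{1/4}$ and $|g|\le e^{-t}/2$ on $I$. The choice of the partition now gives \eqref{e:U}.

\emph{The case $i>1$.} Take $t=o_{i-1}/4\ge L^2/4$ and $\eta=T^{-J_{i-1}}/2$. If $J_i$ is large enough, the induction hypothesis applies to every $Z\subseteq Y_*$ with $\#Z\ge\beta^{-3}\#Y_*$. It yields subsets $Z'$ and $I_Z$. Let $\mathcal Z$ consist of the sets $(Z')^\circ$. For each set in the union $U$ choose a corresponding $Z$, and let $I$ be the union of these $I_Z$.

Let $P$ vanish on $I$. For each chosen $Z$,
\[
v_{Y_*}(P)-v_{Z'}(P)\ge v_Z(P)-v_{Z'}(P)\ge4t.
\]
By \eqref{e:comp}, every $\psi$ representing $P$ at a point of $Z'$ satisfies $\psi_*-\psi\ge2t$ on $\Omega$. So \eqref{e:f} gives $\log|f|\le2-2t$ at the good points of $Z'$. Since $\#Z'\ge2\beta E$, Lemma~\ref{l:trim} and \eqref{e:good} give $\|f\|_{(Z')^\circ}\le\beta e^{2-2t}$. This implies \eqref{e:U}.

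\emph{Conclusion in both cases.} Let $P$ vanish on $I$. As $\|g\|_{Y_*}=1$, \eqref{e:prop} and \eqref{e:U} force $\|g\|_{Y^\circ}>e^{KL^2t}$. By Lemma~\ref{l:trim} and \eqref{e:good}, there is a good point of $Y$ with $\log|f|\ge KL^2t/2$. If $\psi$ represents $P$ at this point, then $\psi-\psi_*\ge KLt/4$ there, by \eqref{e:f}. Now \eqref{e:comp} gives
\[
v_Y(P)-v_{Y_*}(P)\ge KLt/8.
\]
The right side exceeds $L^2$ if $i=1$, and exceeds $Ko_{i-1}$ if $i>1$. The left side lies in $\mathcal O$, so it is at least $o_i$.
\end{proof}

\subsubsection{Completing the proof}

Recall that $\#\Omega\ge T^{-C}\#\Omega_0$ and $E=2\tau\#\Omega_0$. We can therefore choose $\tau$, a fixed negative power of $T$, so that Lemma~\ref{l:amp} applies to $Y=\Omega$ with $i=s$. By \eqref{e:os}, no element of $\cP$ vanishes on the resulting set $I$.

However, more than $\exp(N^{d+2}/(d+1)!)$ polynomials in our $d+1$ variables have degree at most $N$ and integer coefficients in $[0,e^N]$. By Lemma~\ref{l:val}(a) and \eqref{e:budget}, they have at most
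\[
\exp(M^sLN^{k+1})\le\exp(N^{d+2}/L)
\]
restrictions to $I$. Two of them agree on $I$, and their difference lies in $\cP$. This contradiction refutes \eqref{e:contra}. \qed

\subsection{Proof of Theorem~\ref{t:def}}

We may assume that $T^\rho\ge N^2$. Put $\epsilon=e^{-20T^\rho}$ and $r=\lceil20T^\rho\rceil$. By \cite[Lemma 2]{BNZ}, the set $X$ lies within $\epsilon/2$ of the images of $\operatorname{poly}_X(r,\log\frac1\epsilon)$ maps $(0,1)^m\to X$ of class $C^r$ whose derivatives $\partial^\alpha$ are bounded by $\alpha!$ for $|\alpha|\le r$. Subdivide the cube into cubes of side $1/(10m)$ and take Taylor polynomials, with error at most $10^{-r}$. Then $X$ lies within $\epsilon$ of the images of $T^C$ polynomial maps of degree at most $r$.

Take a maximal $\epsilon$-separated set of $(k,T)$-points in $X$. It has at most $(2/\epsilon)^n$ elements. Proposition~\ref{p:small}, in case (i), gives a $(d,N)$-system with $|\bP|\le\epsilon^{1/10}$ on a fraction $T^{-C}$ of them. Remove these points and repeat. After $T^C\log(2/\epsilon)$ steps none remain. By \eqref{e:lip}, every $(k,T)$-point of $X$ satisfies $|\bP|\le\epsilon^{1/10}+\epsilon^{1/2}\le e^{-T^\rho}$ for one of the systems. \qed

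\section{The Main Theorem}

\subsection{Quantifier elimination and scales}

We need the following form of quantifier elimination over $\R$.

\begin{Fact}[{\cite[Theorem 14.16]{BPR}}]\label{f:qe}
Consider a first-order formula with $\ell$ free variables and at most $p$ quantified variables. Suppose that its polynomials have integer coefficients, and degree and log-height at most $H\ge2$. Then it is equivalent to a quantifier-free formula whose polynomials have integer coefficients, and degree and log-height at most $H^{O_p(\ell)}$.
\end{Fact}

Fix $p\in\mathbb N$ and $\theta\in\R^\ell$ with $1\le\ell\le T^p$. Call a real number \emph{simple over $\theta$} if it belongs to a finite set $\{y:\Phi(\theta,y)\}$, where $\Phi$ is a formula as in Theorem~\ref{f:qe} with $H=T^p$. The next lemma is a quantitative version of the fact that transcendence degree bounds the rank of a valuation.

\begin{Lem}\label{l:scales}
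The logarithms of the positive numbers that are simple over $\theta$ meet at most $T^C$ dyadic intervals, where $C=C(p)$.
\end{Lem}

\begin{proof}
Let $y$ be simple. Since $y$ is an isolated solution, Theorem~\ref{f:qe} shows that it is a root of a non-zero polynomial $\sum c_i(\theta)y^i$. Here the $c_i$ are integer polynomials, and all degrees and log-heights are at most $\Lambda=e^{T^C}$. The two largest terms of this vanishing sum differ in modulus by a factor of at most $\Lambda$. So if $\log y\ge\Lambda$, there are $i<j$ with
\[
\tfrac12\log y\le\log|c_i(\theta)/c_j(\theta)|\le2\Lambda\log y.
\]

Suppose that $y_1,\dots,y_h$ are simple, with $\log y_1\ge\Lambda$ and $\log y_{a+1}\ge8\Lambda\log y_a$. The corresponding numbers $\log|c_i/c_j|$ at least double at each step. Taking one of $c_i,c_j$ for each $a$ and multiplying gives $2^h$ polynomials whose log-moduli at $\theta$ are $1$-separated. Their $2^{2^h}$ subset sums are distinct integer polynomials in $\ell$ variables, of degree and log-height at most $h\Lambda^3$. Hence $2^h\le(h\Lambda)^{C\ell}$, so $h\le T^C$. The number of dyadic intervals met is therefore at most $T^C\log\Lambda$.
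\end{proof}

\subsection{Relations on a cluster}

Let $\gamma$ be as in Theorem~\ref{t:main}. Let $\Xi$ be the set of $z\in D_{1/e}$ for which $\gamma(z)$ is a $(k,T)$-point. It is finite, by the \L ojasiewicz property in dimension $k$.

\begin{Prop}\label{p:cluster}
Let $z_0\in D_{1/e}$, and let $Y\subseteq\Xi$ be a non-empty set on which $0<|z-z_0|\le\frac1{100}$. Then some $(d,N)$-system $\bP$ satisfies
\[
|\bP(\gamma(z))|\le|z-z_0|^{N^{\nu+1}}
\]
for at least $T^{-C}\#Y$ points $z\in Y$, where $C=C(n,\nu)$.
\end{Prop}

\begin{proof}
Write $r(z)=|z-z_0|$, $H'=N^{\nu+3}$ and $H=T^{\nu+1}H'$. Let $\phi$ be the Taylor polynomial of $\gamma$ at $z_0$ of degree $3H$. For $r(z)\le\frac14$, Cauchy's estimates give
\[
|\gamma(z)-\phi(z)|\le2\|\gamma\|_{D_1}(2r(z))^{3H}\le r(z)^H.
\]
We shall move each point slightly, so that condition (ii) of Proposition~\ref{p:small} holds.

Let $z_1\in Y$ and $r_1=r(z_1)$, and let $\bQ$ be a $(k,T)$-system vanishing at $\gamma(z_1)$. The compact semialgebraic set
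\[
\mathcal A=\{(x,z)\in\C^n\times D_{1/e}:\ r(z)\le\tfrac14,\ \bQ(x)=0,\ |x-\phi(z)|\le r(z)^H\}
\]
contains $(\gamma(z_1),z_1)$. By \eqref{e:lip}, $|\bQ(\gamma(z))|\le r(z)^{H/2}$ on $\mathcal A$. If also $|z-z_1|\le r_1$, then $r(z)\le r_1^{1/2}$. The \L ojasiewicz property then confines $z$ to at most $T^\nu$ polydiscs of radius $r_1^{TH'/4}$. Their diameters sum to less than $r_1^{2H'}$. So along any path in $\mathcal A$ starting at $(\gamma(z_1),z_1)$, the coordinate $z$ stays within $r_1^{2H'}$ of $z_1$.

Let $(\omega',z')$ be the lexicographically smallest point, in real coordinates, of this connected component of $\mathcal A$. Then $\omega'$ is a $(k,T)$-point and
\begin{equation}\label{e:move}
|z'-z_1|\le r_1^{2H'},\qquad|\omega'-\gamma(z_1)|\le r_1^{H'}.
\end{equation}
The point $(\omega',z')$ is a local minimum of $\mathcal A$ for the lexicographic order. There are finitely many such local minima. Indeed, they form a semialgebraic set, and an injective semialgebraic arc is piecewise strictly monotone for this order.

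Let $\theta$ consist of $1/e$ and the real and imaginary parts of $z_0$ and of the coefficients of $\phi$. The local minima are defined over $\theta$ with boundedly many quantifiers. So $1/r(z')$ and all finite values $|A(\omega')/B(\omega')|$ with $A,B\in\cP_{N^2}$ are simple over $\theta$, with $p=p(n,\nu)$. Since $\theta$ does not depend on $z_1$, Lemma~\ref{l:scales} shows that the family of points $\omega'$ satisfies (ii) for some $\sigma=\sigma(n,\nu)$. It also shows that $\log(1/r(z'))$ lies in a single dyadic interval $[\Theta,2\Theta)$ for a fraction $T^{-C}$ of $Y$.

Apply Proposition~\ref{p:small} to this subfamily with $\epsilon=e^{-H\Theta}$. On a further fraction $T^{-C}$ we get
\[
|\bP(\omega')|\le e^{-H\Theta/10}\le r(z')^{H/20}\le r_1^{H/40}.
\]
By \eqref{e:lip} and \eqref{e:move}, $|\bP(\gamma(z_1))|\le r_1^{H/40}+e^{N^2}r_1^{H'}\le r_1^{N^{\nu+1}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

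Suppose that $\#\Xi$ exceeds a sufficiently large power of $T$, with exponent depending only on $n,\nu$. Choose $z_0\in D_{1/e}$ and $Y_0\subseteq\Xi$ with $\#Y_0\ge\#\Xi/T$ and $0<|z-z_0|\le\frac1{100}$ on $Y_0$.

For $i=1,\dots,2k+4$, apply Proposition~\ref{p:cluster} to $z_{i-1}$ and $Y_{i-1}$, obtaining a system $\bP_i$. Sort the points it provides by their nearest point in the set $Z$ that Definition~\ref{d:loj} attaches to $\bP_i$. Let $z_i\in Z$ correspond to the largest class, and let $Y_i$ be that class with $z_i$ removed. Then $\#Y_i\ge T^{-C}\#Y_{i-1}-1$, and
\[
0<|z-z_i|^{N^\nu}\le|\bP_i(\gamma(z))|\le|z-z_{i-1}|^{N^{\nu+1}}\qquad(z\in Y_i).
\]
In particular $|z-z_i|\le\frac1{100}$ on $Y_i$, so the construction continues.

By assumption $Y_{2k+4}$ contains a point $z$. The numbers $w_i=-\log|\bP_i(\gamma(z))|$ are finite, with $w_1\ge1$ and $w_{i+1}\ge Nw_i$. Each equals $\log|1/P(\gamma(z))|$ for some $P\in\cP_N$. Lemma~\ref{l:val}(c) gives
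\[
N^{2k+4}\le L\bigl((4k+8)N^2\bigr)^{k+1},
\]
which is false. Hence $\#\Xi\le T^C$, and Lemma~\ref{l:chow} completes the proof. \qed

\section{Appendix: Verifying the \L ojasiewicz Property}

In Definition~\ref{d:loj} it is enough to find $Z\subseteq\C^m$ with $1\le\#Z\le H^C$ and
\begin{equation}\label{e:weak}
|\bP(\gamma(z))|\ge e^{-H^C}\min(1,\dist(z,Z))^{H^C}\qquad(z\in D_{1/e}).
\end{equation}
Indeed, projecting $Z$ coordinatewise to $D_{1/e}$ does not increase $\dist(z,Z)$. Afterwards this distance is at most $2/e<1$, so a larger exponent absorbs the first factor.

\begin{proof}[Proof of Corollary~\ref{c:curve}]
Here $m=1$, and an $(n-1,H)$-system is a single polynomial $P$. Put $f=P\circ\gamma$, so that $\|f\|_{D_1}\le e^{CH}$. The arithmetic $D$-property gives $\|f\|_{D_{1/e}}\ge e^{-CH^n}$, by the lower bound theorem of Binyamini and Salant \cite[Corollary 6.3.2]{BS}, as stated in \cite[\S1.5]{BHKS}.

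Let $B$ be the Blaschke product of the zeroes of $f$ in $D_{1/2}$. By the maximum principle $|f/B|\le e^{CH}$. Each Blaschke factor has modulus bounded away from $1$ on $D_{1/e}$, so $B$ has at most $CH^n$ factors. Harnack's inequality on $D_{1/2}$ gives $|f/B|\ge e^{-CH^n}$ on $D_{1/e}$. This proves \eqref{e:weak} in dimension $n-1$, with $Z$ consisting of $0$ and the zeroes of $B$. Since $d=2k+1\le n-1$, Theorem~\ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:leaf}]
As in \cite{Bin}, we combine a multiplicity estimate with an arithmetic lower bound for jets. Gabrielov and Khovanskii \cite[Theorem 1]{GK} prove that an isolated common zero of $m$ polynomials of degree at most $H$, composed with $\gamma_p$, has multiplicity at most $\mu=H^C$. Here $C\in\mathbb N$ depends only on $m$, $n$ and the degrees of the $\xi_i$.

Choose a compact set $\mathcal U\supseteq X$ on which the hypothesis holds, cut out of $\mathbb M$ by finitely many rational boxes. Choose a rational $0<r_0\le\frac18$ such that the $\gamma_p$, $p\in\mathcal U$, are defined and uniformly bounded on $D_{2r_0}$. Let $\bP$ be a $(d,H)$-system, let $g_p=\bP\circ\gamma_p$, and let $G_p$ be the Taylor polynomial of $g_p$ of degree $\mu$. Then $|g_p(z)-G_p(z)|\le B|z|^{\mu+1}$ on $D_{r_0}$, for an integer $1\le B\le e^{H^C}$. The coefficients $\xi^\alpha\bP(p)/\alpha!$ of $G_p$ are polynomials in $p$ over a fixed number field, of degree and log-height at most $H^C$.

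\emph{Step 1: a lower bound on the boundary of a polydisc.} By hypothesis, $g_p$ has no zero near $0$ except possibly $0$. The same holds for $Ag_p$, where $A$ is a generic matrix with $m$ rows and operator norm at most $1$. The multiplicity bound then gives $|Ag_p(z)|\ge c|z|^\mu$ near $0$, for some $c>0$. So for small $r>0$,
\begin{equation}\label{e:sphere}
|AG_p(z)|>3Br^{\mu+1}\qquad\text{whenever }|z|=r.
\end{equation}
For fixed $A$ and $r$ this is an open condition on $p$. By compactness there is $\delta>0$ such that, for every $p\in\mathcal U$, \eqref{e:sphere} holds with some $\|A\|\le1$ and $r\in[\delta,r_0]$.

This is a first-order condition on $\delta$ with boundedly many quantified variables; the fixed algebraic numbers can be included among them. By Theorem~\ref{f:qe}, the supremum of such $\delta$ is a root of a non-zero integer polynomial of log-height at most $H^C$. So we may take $\delta\ge e^{-H^C}$. Put $\varepsilon=\delta^{\mu+1}$ and $g=\bP\circ\gamma$.

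\emph{Step 2: the local inequality.} Let $z_*\in D_{1/e}$, take $A$ and $r$ for $p=\gamma(z_*)$, and put $\Pi=z_*+D_r$. Then $|g|\ge|Ag|>2\varepsilon$ on $\partial\Pi$. By Rouch\'e's theorem, for $|w|<\varepsilon$ the equation $Ag=w$ has as many solutions $\zeta\in\Pi$, with multiplicity, as $AG_p=0$ has in $D_r$. By B\'ezout's theorem there are at most $\mu^m$.

The functions $\chi_i(y,w)=\prod_\zeta(y-\zeta_i)$ are holomorphic in $w$. They are bounded by $1$ for $y$ in the $i$-th projection of $\Pi$. Let $z\in\Pi$ with $|g(z)|<\varepsilon$. Then $\chi_i(z_i,Ag(z))=0$, so the Schwarz lemma gives $|\chi_i(z_i,0)|\le2|g(z)|/\varepsilon$. Let $Z_\Pi$ be the product of the zero sets of the $\chi_i(\cdot,0)$. It has at most $\mu^{m^2}$ points, and
\[
|g(z)|\ge\tfrac\varepsilon2\dist(z,Z_\Pi)^{\mu^m}.
\]

\emph{Step 3: few polydiscs suffice.} Approximate $g$ within $\varepsilon/4$ on $D_{1/e}$ by a Taylor polynomial $G$ of degree $H^C$. By the Milnor--Thom bound, the set $\{z\in D_{1/e}:|G(z)|\le\varepsilon/2\}$ has at most $H^C$ connected components. On this set $|g|<\varepsilon$, so each component lies in the polydisc $\Pi$ centred at any one of its points. Elsewhere in $D_{1/e}$ we have $|g|\ge\varepsilon/4$. Thus \eqref{e:weak} holds with $Z$ the union of $\{0\}$ and the corresponding sets $Z_\Pi$. The counting statement follows from Theorem~\ref{t:main}.
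\end{proof}

\end{document}
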